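\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\jet}{\operatorname{j}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ham}{\operatorname{Ham}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{section}

\begin{document}

\title[Moser's normal form]{Moser's normal form by the ordinary implicit function theorem}
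\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moser's normal form of 1967 describes the analytic perturbations of a vector field with a reducible Diophantine invariant torus. We prove it without a Newton scheme. We show that the conjugacy equation is equivalent to an equation that loses no derivatives, in one Banach space of analytic functions. Existence, uniqueness, analyticity in the perturbation and Whitney smoothness in the frequencies then all follow from the ordinary implicit function theorem. The reduction follows the paradifferential method of Alazard and Shao, but with Fourier weights $e^{t|k|+\sqrt{|k|}}$, for which the calculus comes down to one elementary inequality. The twisted and translated torus theorems of Massetti are recovered as corollaries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moser's normal form}
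By a theorem of Moser \cite{Mo}, a reducible Diophantine invariant torus of an analytic vector field survives every small perturbation, once finitely many constants in the field are corrected. Moser's proof and Wagener's extension of it \cite{Wa} run a Newton-like scheme on shrinking complex domains. Massetti \cite{Ma}, following F\'ejoz \cite{Fe10}, placed the scheme inside an abstract inverse function theorem, and obtained uniqueness, smoothness and Whitney smoothness by three further arguments. Our purpose is to prove the same statement with the ordinary implicit function theorem. We keep the setting of \cite{Ma}, whose results we quote with the numbering of the arXiv version.

Write $\V$ for the real analytic germs of vector fields on $\T^n\times\R^m$ along $\T^n\times\{0\}$. For $\alpha\in\R^n$ and $A\in\Mat_m(\R)$, the set $\U(\alpha,A)\subset\V$ consists of the fields
\[
u(\theta,r)=(\alpha+O(r),\,Ar+O(r^2)).
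\]
The \emph{counter terms} form the space
\[
\Lambda(A)=\{\lambda=(\beta,\,b+Br):\ \beta\in\R^n,\ b\in\R^m,\ B\in\Mat_m(\R),\ Ab=0,\ [A,B]=0\}.
\]
The \emph{conjugacies} form the set $\G$ of real analytic isomorphisms
\[
g(\theta,r)=(\varphi(\theta),\,R_0(\theta)+R_1(\theta)r),\qquad\varphi(0)=0 .
\]
Denoting averages over $\T^n$ by $\av{\cdot}$, we call $g$ \emph{normalized} if $\av{R_0}\in\im A$ and $\av{R_1}-I\in\im[A,\cdot\,]$.

Let $\Sigma(A)$ consist of $0$, the eigenvalues of $A$ and their differences. Fix $\gamma,\tau>0$, put $|k|=|k_1|+\dots+|k_n|$, and consider the condition
\begin{equation}\label{DC}
|ik\cdot\alpha-\mu|\ge\gamma(1+|k|)^{-\tau}\qquad\text{for all }k\in\Z^n\setminus\{0\},\ \mu\in\Sigma(A).
\end{equation}
We write $(\alpha,A)\in\D_{\gamma,\tau}$ if \eqref{DC} holds, $A$ is diagonalizable over $\C$, and $|\mu|\ge\gamma$ for every nonzero $\mu\in\Sigma(A)$. All this is implied by the hypotheses of \cite[Theorem 1.1]{Ma}.

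\begin{thm}[Moser]\label{moser}
Let $(\alpha,A)\in\D_{\gamma,\tau}$ and $u^0\in\U(\alpha,A)$. Every $v\in\V$ close enough to $u^0$ can be written in exactly one way as
\[
v=g_*u+\lambda ,
\]
with $(g,u,\lambda)\in\G\times\U(\alpha,A)\times\Lambda(A)$ close to $(\id,u^0,0)$ and $g$ normalized. This triplet is analytic in $v$ and $C^\infty$ in the sense of Whitney in $(\alpha,A)$.
\end{thm}

The version with norms is Theorem \ref{functional}, which corresponds to \cite[Theorem 2.1]{Ma}. A normalization of $g$ is left implicit there, and uniqueness requires one. For example, $v=(\alpha+r,0)$ on $\T\times\R$ equals $g_*v+(c,0)$ for every translation $g=(\theta,r+c)$.

The closest earlier work is that of Alazard and Shao \cite{AS1,AS2}, who build on Bony \cite{Bo} and H\"ormander \cite{Ho}. They solve by a standard fixed point argument the conjugacy problems for circle maps, Lagrangian tori, vector fields on $\T^n$ and certain linear systems. We take three ideas from them: paralinearize the equation, absorb by a Neumann series the error term of Zehnder's approximate inverse \cite{Ze}, and extend the small divisor multiplier to all frequencies. They work in Sobolev spaces and rely on Littlewood--Paley theory and Bony's theorems. Their solutions are of Sobolev class and, in \cite{AS2}, Lipschitz in the frequency.

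What we add is a choice of space which brings the method to the analytic class and removes that machinery. Give the Fourier mode $k$ the weight $e^{t|k|+\sqrt{|k|}}$. If none of the numbers $|k_1|,\dots,|k_q|$ exceeds the sum of the others, then
\begin{equation}\label{sqrt}
\sqrt{|k_1|}+\dots+\sqrt{|k_q|}\ \ge\ \sqrt2\,\sqrt{|k_1|+\dots+|k_q|}.
\end{equation}
Because of the factor $\sqrt2$, every remainder of the calculus gains \emph{infinitely many} derivatives. So no loss of derivatives has to be counted, whether it comes from the small divisors or from differentiating them in $(\alpha,A)$. The proof has no sequence of domains, no estimate of a second derivative, no interpolation and no Whitney extension theorem. The linearized problem is inverted at the unperturbed point only.

Such weights and inequalities are known in other contexts. They are used inside KAM iterations for the Schr\"odinger equation by Bourgain \cite{Bg} and by Biasco, Massetti and Procesi \cite{BMP}, and together with paraproducts by Bedrossian, Masmoudi and Mouhot \cite{BMM}. Other short proofs of analytic KAM theorems, such as \cite{Po,GS}, keep an iteration on shrinking domains.

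\subsection{Persistence of tori: elimination of parameters}
If $\lambda=0$, then $g(\T^n\times\{0\})$ is an invariant torus of $v$. Making $\lambda$, or a part of it, vanish is a problem in finite dimension. This is the method of Herman and R\"ussmann; see \cite{Fe04,Ma}. We use it to recover Theorems A--D of \cite{Ma}, with no second inversion in infinite dimension. In these statements $\alpha$ is Diophantine, that is, \eqref{DC} holds for $\mu=0$.

\subsubsection{Hamiltonian-dissipative systems}
Let $m=n$ and write $X_H=(\partial_rH,-\partial_\theta H)$. Fix $\eta_0>0$ and an analytic Hamiltonian $K=\alpha\cdot r+\frac12Q(\theta)r^2+O(r^3)$. Consider
\[
u^0=X_K+(0,-\eta r),\qquad v=X_H+(0,\zeta-\eta r),\qquad|\eta|\le\eta_0,\quad\zeta\in\R^n .
\]
Let $\U^{\Ham}(\alpha,-\eta)$ be the set of $u\in\U(\alpha,-\eta I)$ for which $u+(0,\eta r)$ is Hamiltonian. We call $g\in\G$ \emph{symplectic} if
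\begin{equation}\label{sympl}
g(\theta,r)=\bigl(\varphi(\theta),\,{}^t\varphi'(\theta)^{-1}(r+S'(\theta)+\xi)\bigr)
\end{equation}
for some $S:\T^n\to\R$ and $\xi\in\R^n$, and \emph{exact symplectic} if moreover $\xi=0$. In the next two theorems smallness is uniform in $\eta$, and uniqueness is meant near $(\id,u^0,0)$.

\begin{lthm}[Massetti; Herman for $\eta=0$]\label{A}
If $H-K$ is small and $\zeta=0$, then $v=g_*u+(\beta,0)$ for a unique triplet with $g$ exact symplectic and $u\in\U^{\Ham}(\alpha,-\eta)$.
\end{lthm}

\begin{lthm}[Massetti]\label{B}
If $\det\av Q\ne0$ and $H-K$ and $\zeta$ are small, then $v=g_*u+(0,b)$ for a unique triplet with $g$ symplectic and $u\in\U^{\Ham}(\alpha,-\eta)$.
\end{lthm}

\subsubsection{General dissipative systems}
Let $A^0$ have simple, real, nonzero eigenvalues, and let $u^0=(\alpha+u_1(\theta)r+O(r^2),\,A^0r+O(r^2))$.

\begin{lthm}[Massetti]\label{Cthm}
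Every $v$ close to $u^0$ is of the form $g_*u+(\beta,0)$, with $g\in\G$, $u\in\U(\alpha,A)$ and $A$ close to $A^0$.
\end{lthm}

\begin{lthm}[Massetti]\label{Dthm}
If $\av{u_1}$ has rank $n$, the same holds with a counter term $(0,b)$ in place of $(\beta,0)$.
\end{lthm}

Moser's theorem is proved in Section \ref{main} and Appendix \ref{app}. Sections \ref{ham} and \ref{hyp} serve only for these four corollaries.

\section{The normal form of Moser}\label{main}

\subsection{Complex extensions and weighted norms}
Vectors are measured by their largest component, except for frequencies $k\in\Z^n$. Put $\mathrm T^n_s=\{(\theta,r):|\Im\theta|<s,\ |r|<s\}$. Let $\V_s$ be the complex Banach space of holomorphic vector fields on $\mathrm T^n_s$ whose components $f=\sum f_k(r)e^{ik\cdot\theta}$ have finite norm
\[
|f|_s=\sum_k\ \sup_{|r|<s}|f_k(r)|\,e^{s|k|}.
\]
This norm controls the supremum on $\mathrm T^n_s$, and is controlled by the supremum on any $\mathrm T^n_{s'}$ with $s'>s$.

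Fix $s,\sigma>0$ and a width $t$ with $0\le t<s+\sigma$. For $p=0,1,2,\dots$ let $\A_p$ be the space of functions on $\T^n$ with
\[
\norm f_p=\sum_k|f_k|\,(1+|k|)^p\,w(k)<\infty,\qquad w(k)=e^{t|k|+\sqrt{|k|}} .
\]
We use the same notation for vector and matrix valued functions. The weights are submultiplicative, so $\A_p$ is a Banach algebra. The derivatives $\partial_i=\partial/\partial\theta_i$ map $\A_{p+1}$ to $\A_p$, and the inclusion $\A_{p+1}\subset\A_p$ is compact. Elements of $\A_0$ are $C^\infty$. If $t>0$ they are holomorphic on $|\Im\theta|<t$, and bounded there with each of their derivatives.

\subsection{Paraproducts}
For smooth functions $a,f$ on $\T^n$ set
\[
T_af=\sum_{|l|\le|k|}a_l\,f_k\,e^{i(k+l)\cdot\theta}.
\]
Since $|k+l|\le2|k|$ in this sum, the following rules are immediate:
\begin{equation}\label{rules}
\norm{T_af}_p\le2^p\norm a_0\norm f_p,\qquad
\partial_iT_a=T_{\partial_ia}+T_a\partial_i,\qquad
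T_a=a\ \text{ for constant }a .
\end{equation}
For matrices $a$, the operator $T_a$ is defined entry by entry. For a differential operator $D=a_0+\sum a_i\partial_i$ we put $T_D=T_{a_0}+\sum T_{a_i}\partial_i$. We need one more fact, which is deduced from \eqref{sqrt} in Appendix \ref{app}.

\begin{lemma}\label{para}
Let $p\ge0$ be any integer.
\begin{itemize}
\item[(a)] $\norm{T_aT_{\tilde a}f-T_{a\tilde a}f}_p\le C_p\norm a_0\norm{\tilde a}_0\norm f_0$.
\item[(b)] Let $\rho>0$, and let $F(\theta,z)$ range over the Banach space of bounded holomorphic functions on $\{|\Im\theta|<t+\rho,\ |z|<\rho\}$, with $z$ a vector variable. Then $(F,z)\mapsto F(\cdot,z)\in\A_p$ is holomorphic for $\norm z_p<\rho$, and
\[
(F,z)\longmapsto F(\cdot,z)-T_{\partial_zF(\cdot,z)}\,z\in\A_p
\]
is holomorphic for $\norm z_0<\rho$.
\end{itemize}
\end{lemma}

\subsection{Space of conjugacies and the conjugacy equation}
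We identify a field
\[
X=\bigl(X^\theta(\theta),\,X^0(\theta)+X^1(\theta)r\bigr)
\]
with the function $(X^\theta,X^0,X^1):\T^n\to\C^d$, where $d=n+m+m^2$, and we speak of its three \emph{blocks}. These fields are stable under the bracket $[X,Y]=Y'X-X'Y$. Let $\jet$ be the projection onto them given by Taylor expansion in $r$; its kernel consists of the fields $(O(r),O(r^2))$. We identify the pair $\omega=(\alpha,A)$ with the field $(\alpha,Ar)$.

For $x\in\A_2$ small, with values in $\C^d$, and $v\in\V_{s+\sigma}$, put
\[
g=\id+x,\qquad W=g^*v=g'^{-1}\,v\circ g,\qquad E(x,v,\omega)=\jet W-\omega .
\]
The equation to be solved is $E(x,v-\lambda,\omega)=0$. The map $X\mapsto g'X$ preserves our class of fields. It acts on them as a $d\times d$ matrix $M(\theta)$, with $M-I$ linear in $z=(x,\partial_1x,\dots,\partial_nx)$.

For $\rho$ small, $W$ is a bounded holomorphic function of the independent variables $(\theta,r,z)$ in $|\Im\theta|<t+\rho$, $|r|<\rho$, $|z|<\rho$, and it is linear and continuous in $v$. So each Taylor coefficient of $W$ in $r$ has the form $F(\cdot,z)$ of Lemma \ref{para}(b), and so does $M^{-1}$. In particular they all belong to $\A_1$ and are holomorphic in $(x,v)$.

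We now linearize. Varying $g$ by $g'X$ in $g'W=v\circ g$ gives $(g'X)'W+g'\delta W=(g'W)'X$, that is, $\delta W=[X,W]$. Write
\[
W=\omega+E+\bigl(u_1r+O(r^2),\,U_2r^2+O(r^3)\bigr),
\]
with $U_2(\theta)$ symmetric bilinear. Applying $\jet$ to $\delta W$ we obtain an identity between first order differential operators,
\begin{equation}\label{lin}
\partial_xE=\bigl(L+N+[\,\cdot\,,E]\bigr)\circ M^{-1},
\end{equation}
where, with $\partial_\alpha=\sum\alpha_i\partial_i$,
\begin{align*}
LX&=L_0X-\partial_\alpha X,\qquad L_0X=\bigl(0,\ AX^0,\ AX^1-X^1A\bigr),\\
NX&=\bigl(u_1X^0,\ 0,\ 2U_2X^0-(X^0)'u_1\bigr).
\end{align*}
This is the classical triangular structure of the problem: $L$ preserves the blocks, while \emph{$NX$ depends only on the middle block of $X$ and has zero middle block}. The operator $T_N$ has the same property as $N$.

\subsection{Cohomological equations}
On the Fourier mode $k$, the operator $L$ is the matrix $L_k=L_0-ik\cdot\alpha$. Let $\tilde L$ be equal to $L$ on the modes $k\ne0$ and to the identity on constants. We extend its inverse to all $\omega$ by a cut-off, as in \cite{EFK,AS2}.

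\begin{lemma}\label{coh}
There are real Fourier multipliers $\Gamma(\omega)$, defined for all $\omega\in\R^n\times\Mat_m(\R)$, such that $\Gamma=\tilde L^{-1}$ on $C^\infty(\T^n,\C^d)$ whenever $\omega$ satisfies \eqref{DC}. For all $p$ and $\ell$ there is $p'$ such that $\omega\mapsto\Gamma(\omega)$ is of class $C^\ell$ into the bounded operators $\A_{p'}\to\A_p$.
\end{lemma}

\begin{proof}
The spectrum of $L_0$ is $\Sigma(A)$. So \eqref{DC} gives $|\det L_k|\ge\gamma_k:=\gamma^d(1+|k|)^{-\tau d}$ for $k\neq0$. Choose a $C^\infty$ function $\chi:\C\to\C$ which commutes with conjugation and satisfies $\chi(\mu)=1/\mu$ for $|\mu|\ge1$. Put $\Gamma_0=I$ and
\[
\Gamma_k=\gamma_k^{-1}\,\chi(\gamma_k^{-1}\det L_k)\operatorname{adj}L_k\qquad(k\ne0).
\]
Under \eqref{DC} this is $L_k^{-1}$, by Cramer's rule. Each derivative of $\chi$ is bounded. Hence each $\omega$-derivative of $\Gamma_k$ grows at most polynomially in $k$, locally uniformly in $\omega$. Take for $p'-p$ an exponent valid for the derivatives of order at most $\ell+1$.
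\end{proof}

\subsection{The normal form operator $\Psi$}
The next proposition is the heart of the proof. It replaces $E$ by a map $\Psi$ which has the same zeros and loses no derivatives. Put
\[
y=T_{M^{-1}}\,x\in\A_2 .
\]

\begin{prop}\label{key}
There is a $C^\infty$ map $\Psi(x,v,\omega)\in\A_2$, defined for $x$ in a small ball of $\A_2$ and for all $v\in\V_{s+\sigma}$ and all $\omega$, holomorphic in $(x,v)$ and real for real $(x,v)$, with the following properties.
\begin{itemize}
\item[(i)] At $x=0$, the operator $\partial_x\Psi-\id$ is compact.
\item[(ii)] If $\omega$ satisfies \eqref{DC}, then
\begin{equation}\label{identity}
(\tilde L+T_N)\,\Psi=E-T_{[\,\cdot\,,E]}\,y ,
\end{equation}
and $\Psi=0$ if and only if $E=0$.
\end{itemize}
\end{prop}

\begin{proof}
Call a map of $(x,v,\omega)$ \emph{smoothing} if, for every $p$, it is $C^\infty$ with values in $\A_p$ and holomorphic in $(x,v)$. Write $\equiv$ for equality up to a smoothing map. By \eqref{rules} and Lemma \ref{coh}, the operators $T_N$ and $\Gamma$ send smoothing maps to smoothing maps.

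Write $D=L+N+[\,\cdot\,,E]=\jet[\,\cdot\,,W]$ as $a_0+\sum a_i\partial_i$. Its coefficients lie in $\A_0$ and are holomorphic in $(x,v)$. By Lemma \ref{para}(b), formula \eqref{lin} and Lemma \ref{para}(a), in this order,
\begin{align*}
E\equiv T_{\partial_xE}\,x
&=T_{a_0M^{-1}}x+\sum_i\bigl(T_{a_i\partial_i(M^{-1})}x+T_{a_iM^{-1}}\partial_ix\bigr)\\
&\equiv T_{a_0}T_{M^{-1}}x+\sum_iT_{a_i}\bigl(T_{\partial_i(M^{-1})}x+T_{M^{-1}}\partial_ix\bigr)=T_D\,y .
\end{align*}
Now $T_L=L$, and $(L-\tilde L)y$ is a constant function. Therefore
\[
\mathcal R=E-T_{[\,\cdot\,,E]}\,y-(\tilde L+T_N)\,y
\]
is smoothing. Define
\[
\Psi=y+(\Gamma-\Gamma\,T_N\Gamma)\,\mathcal R .
\]
All the operations used preserve real functions, and $\Psi\equiv y$. So $\Psi$ has the stated regularity. At $x=0$ we have $\partial_xy=\id$, while $\partial_x(\Psi-y)$ is bounded from $\A_2$ to $\A_3$. This proves (i).

Suppose \eqref{DC} holds. Then $\Gamma=\tilde L^{-1}$ preserves the blocks, so $T_N\Gamma\,T_N=0$. Hence $\Gamma-\Gamma\,T_N\Gamma$ is the two-sided inverse of $\tilde L+T_N$ on smooth functions. This gives \eqref{identity}, and shows that $\Psi=0$ if and only if $E=T_{[\,\cdot\,,E]}y$. The coefficients of $[\,\cdot\,,E]$ are linear in $E$ and its first derivatives, so by \eqref{rules}
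\[
\norm{T_{[\,\cdot\,,E]}\,y}_1\le C\norm E_1\norm y_2 ,
\]
with $C$ depending only on $n$ and $m$. Take the ball so small that $C\norm y_2<1$. Then $E=T_{[\,\cdot\,,E]}y$ holds if and only if $E=0$.
\end{proof}

\subsection{Inversion of the operator $\Psi$}
Let $\norm\cdot_*$ be the norm $\norm\cdot_2$ of width $t=0$. For every $s'>0$ we have $\norm x_*\le C(s')|x|_{s'}$. Uniqueness in a ball of this norm therefore covers analytic solutions of all widths at once.

\begin{thm}\label{functional}
Let $s,\sigma>0$, $\omega^0\in\D_{\gamma,\tau}$ and $u^0\in\U(\omega^0)\cap\V_{s+\sigma}$. There are $\eps,\delta>0$ and a $C^\infty$ map
\[
\psi:(v,\omega)\longmapsto(g,u,\lambda)\in(\id+\V_s)\times\V_s\times\R^d,
\]
defined for all real $v,\omega$ with $|v-u^0|_{s+\sigma}<\eps$ and $|\omega-\omega^0|<\eps$, analytic in $v$, with $\psi(u^0,\omega^0)=(\id,u^0,0)$, and with the following property. If $\omega=(\alpha,A)\in\D_{\gamma,\tau}$, then $\psi(v,\omega)$ is the one and only triplet in $\G\times\U(\alpha,A)\times\Lambda(A)$ such that
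\[
v=g_*u+\lambda,\qquad g\text{ is normalized},\qquad\norm{g-\id}_*+|\lambda|<\delta .
\]
\end{thm}

The counter terms and the normalization are both described by a projector. Let $\omega^0$ satisfy \eqref{DC} and let $u^0\in\U(\omega^0)\cap\V_{s+\sigma}$. Let $\pi$ be a real projector of $\C^d$ which preserves the blocks and depends smoothly on $\omega$ near $\omega^0$. Assume that, at $\omega^0$, it commutes with $L_0$ and $\ker L_0\subset\im\pi$. Then
\[
PX=\pi\bigl(X^\theta(0),\av{X^0},\av{X^1}\bigr)
\]
projects $\A_2$ onto the constants in $\im\pi$. We also allow a translation $c\in\R^m$, viewed as the field $(0,c)$. It will be zero in Moser's theorem.

\begin{prop}\label{inv}
There are $\delta>0$ and a $C^\infty$ map $(v,\omega,c)\mapsto(x,\lambda)\in\A_2\times\C^d$, defined near $(u^0,\omega^0,0)$ and vanishing at that point, holomorphic in $v$ and real for real $v$, with the following property. If $\omega$ satisfies \eqref{DC}, then $(x,\lambda)$ is the unique solution of
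\begin{equation}\label{system}
E(x,v-\lambda,\omega)=0,\qquad P(x-c)=0,\qquad\lambda\in\im\pi,\qquad\norm x_2+|\lambda|<\delta .
\end{equation}
\end{prop}

\begin{proof}
The pairs satisfying the two linear conditions are $x=c+h-Ph$, $\lambda=-Ph$, with $h=x-c-\lambda$ ranging over $\A_2$. By Proposition \ref{key}(ii), it suffices to apply the implicit function theorem to
\[
\Psi(c+h-Ph,\ v+Ph,\ \omega)=0
\]
at the point $(h,v,\omega,c)=(0,u^0,\omega^0,0)$, where $E$, $y$ and $\Psi$ vanish. By Proposition \ref{key}(i), the $h$-derivative $J$ at this point is the identity plus a compact operator. By the Fredholm alternative we need only check that $J$ is injective.

Let $Jh=0$, and put $x=h-Ph$ and $\lambda=-Ph$. Differentiating \eqref{identity} and using \eqref{lin}, we get
\[
(L+N)x=\lambda .
\]
Suppose first that $Lx=\lambda$. Then $x$ is constant by \eqref{DC}, so $\pi x=Px=0$ and $\lambda=\pi L_0x=L_0\pi x=0$. Thus $x\in\ker L_0\subset\im\pi$, and $x=\pi x=0$. In general this argument applies to the middle block, to which $N$ does not contribute, and gives $x^0=0$. Then $Nx=0$, and we are in the first case. So $h=0$.
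\end{proof}

\subsection{Proof of Moser's theorem}
For $\omega$ near $\omega^0$, let $\pi$ be the spectral projector of $L_0$ associated with the disc $|\mu|<\gamma/2$. It is real and analytic in $\omega$, and it preserves the blocks. If $\omega\in\D_{\gamma,\tau}$, then $L_0$ is diagonalizable and its nonzero eigenvalues have modulus at least $\gamma$. So $\pi$ projects onto $\ker L_0$ along $\im L_0$. Hence, for real $x$ and $\lambda$, the condition $\lambda\in\im\pi$ means that $\lambda\in\Lambda(A)$, and $Px=0$ means that $\varphi(0)=0$ and $g$ is normalized.

Apply Proposition \ref{inv} with $c=0$ and $t=s+\sigma/2$, and set $g=\id+x$ and $u=g^*(v-\lambda)$. For $\eps$ small, $g$ is $C^1$-close to the identity on $\mathrm T^n_t$. So it belongs to $\G$ and embeds $\mathrm T^n_t$ in $\mathrm T^n_{s+3\sigma/4}$. The field $u$ is then bounded on $\mathrm T^n_t$ and holomorphic in $(x,v-\lambda)$, hence also holomorphic as an element of $\V_s$. This defines $\psi$. For $\omega\in\D_{\gamma,\tau}$, the equation $E=0$ says that $u\in\U(\omega)$.

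For uniqueness, take the $\delta$ given by Proposition \ref{inv} with $t=0$. Decrease $\eps$ so that this proposition applies and $\psi$ takes its values in the corresponding ball. Any triplet as in Theorem \ref{functional} solves \eqref{system} with $t=0$, so there is only one.

This proves Theorem \ref{functional}. Since $\psi$ is $C^\infty$ on a full neighborhood of $\omega^0$, its restriction to $\D_{\gamma,\tau}$ is Whitney smooth, and Theorem \ref{moser} follows.\qed

\section{Hamiltonian-dissipative systems}\label{ham}

\subsection{Unrestricted counter terms}
From now on $\alpha$ is fixed and $A$ has real eigenvalues, so \eqref{DC} reduces to the Diophantine condition on $\alpha$. Apply Proposition \ref{inv} with $\pi=\id$ and $t>0$. For $(v,A,c)$ near $(u^0,A^0,0)$ it gives a locally unique pair $g\in\G$, $\lambda=(\beta,b+Br)\in\R^d$ with
\begin{equation}\label{family}
u=g^*(v-\lambda)\in\U(\alpha,A),\qquad\av{R_0}=c,\qquad\av{R_1}=I .
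\end{equation}
Differentiate $E=0$ at the base point along a curve of such $(A,c)$, with $v=u^0$. This gives $(L+N)\dot x=\dot\lambda+(0,\dot Ar)$. The middle block shows that $\dot x^0$ is constant, hence equal to $\dot c$. Averaging the three blocks, we find
\begin{equation}\label{der}
\dot\beta=\av{u_1}\dot c,\qquad\dot b=A^0\dot c,\qquad\dot B=2\av{U_2}\dot c-\dot A .
\end{equation}

\subsection{Twisted and translated tori}
Let $v=X_H+(0,\zeta-\eta r)$ and $A=-\eta I$. Take as base point $H=K$, $\zeta=0$ and any value of $\eta$ in $[-\eta_0,\eta_0]$. What follows is uniform for $\eta$ near that value, hence on $[-\eta_0,\eta_0]$ by compactness. The next lemma adapts Herman's argument for the isotropy of quasi-periodic tori; see \cite{Fe04}, and \cite{CCL} for the dissipative case.

\begin{lemma}\label{vanish}
In \eqref{family} we have $B=0$, and the matrix $G={}^t\varphi'R_1$ is constant. The map $\hat g(\theta,r)=g(\theta,G^{-1}r)$ has the form \eqref{sympl}, with $\xi=\av{{}^t\varphi'R_0}$. Moreover $b=\zeta-\eta\xi$, and $\hat u=\hat g^*(v-\lambda)$ belongs to $\U^{\Ham}(\alpha,-\eta)$.
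\end{lemma}

\begin{proof}
Let $\vartheta=r\cdot d\theta$ and $\Omega=d\vartheta$, and put $\kappa(Y)=\iota_Y\Omega+\eta\vartheta$ for a vector field $Y$. Then
\[
\kappa(v-\lambda)=(\zeta-b-Br)\cdot d\theta-d(H-\beta\cdot r).
\]
Taking the exterior derivative and pulling back by $g$, we get
\begin{equation}\label{lie}
(\mathcal L_u+\eta)\,g^*\Omega=-d\bigl(B(R_0+R_1r)\cdot d\varphi\bigr),
\end{equation}
where $\mathcal L_u$ is the Lie derivative. Here $g^*\vartheta=\nu+Gr\cdot d\theta$, with $\nu=R_0\cdot d\varphi$.

On the torus $r=0$, equation \eqref{lie} reads $(\partial_\alpha+\eta)\,d\nu=-d(BR_0\cdot d\varphi)$. The form $d\nu$ has zero average, $|ik\cdot\alpha+\eta|\ge|k\cdot\alpha|$, and $w(k)$ grows faster than $|k|^\tau$. Hence $\sup|d\nu|=O(|B|\,\norm x_2)$.

Next evaluate \eqref{lie} at $r=0$ on $(\partial_{r_l},\partial_{\theta_i})$. There $u'\partial_{\theta_i}=0$ and $u'\partial_{r_l}=(u_1e_l,-\eta e_l)$, so the terms in $\eta$ cancel and
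\[
\partial_\alpha G_{il}+d\nu(u_1e_l,e_i)=-({}^t\varphi'BR_1)_{il}.
\]
Averaging gives $|B|=O(|B|\,\norm x_2)$, so $B=0$. It follows that $d\nu=0$ and $\partial_\alpha G=0$. Thus $\nu=dS+\xi\cdot d\theta$, the matrix $G$ is constant, and $\hat g$ has the form \eqref{sympl}.

Since $G$ commutes with $A$, we have $\hat u\in\U(\alpha,A)$. The form $\kappa(\hat u)=\hat g^*\kappa(v-\lambda)-\eta\nu$ is closed, with cohomology class $\zeta-b-\eta\xi$. Its restriction to the torus $r=0$ vanishes, so it is exact. This gives the last two claims.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
For each small $c$, Lemma \ref{vanish} gives $v=\hat g_*\hat u+(\beta,b)$ with $\hat g$ symplectic. Every such decomposition near $(\id,u^0,0)$ arises in this way from exactly one $c$. Indeed, a constant linear change of $r$ brings it to the form \eqref{family}, and $\hat g$ is determined by $\varphi$ and $R_0$.

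At the base point, $\partial_c\xi=I$. So a unique small $c$ gives $\xi=0$, and then $b=\zeta$. This proves Theorem \ref{A}. By \eqref{der}, $\partial_c\beta=\av Q$. If this matrix is invertible, a unique small $c$ gives $\beta=0$. This proves Theorem \ref{B}.
\end{proof}

\section{Simple normally hyperbolic tori}\label{hyp}

\begin{proof}[Proof of Theorems \ref{Cthm} and \ref{Dthm}]
Every real matrix near $A^0$ has real eigenvalues, so $A$ ranges over an open set in \eqref{family}. By \eqref{der}, the derivative of $(c,A)\mapsto(b,B)$ at the base point is invertible. If $\av{u_1}$ has rank $n$, the derivative of $(c,A)\mapsto(\beta,B)$ is onto. By the implicit function theorem we can choose $(c,A)$, smoothly in $v$, so that $(b,B)=0$ in the first case and $(\beta,B)=0$ in the second.
\end{proof}

\appendix
\section{Estimates on paraproducts}\label{app}

Given frequencies $k_0,\dots,k_q\in\Z^n$, say that $k_i$ \emph{dominates} if $|k_i|>\sum_{j\ne i}|k_j|$. Write $k=k_0+\dots+k_q$.

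\begin{lemma}\label{multi}
Let $\mathfrak m(k_0,\dots,k_q)$ be a bounded function which vanishes whenever one of the frequencies dominates. Then, for every $p$,
\[
\Bigl\|\sum\mathfrak m(k_0,\dots,k_q)\,f^0_{k_0}\cdots f^q_{k_q}\,e^{ik\cdot\theta}\Bigr\|_p\le C_p\,\sup|\mathfrak m|\ \norm{f^0}_0\cdots\norm{f^q}_0 ,
\]
with $C_p$ independent of $q$.
\end{lemma}

\begin{proof}
Let $K=\sum|k_i|$. If no frequency dominates, then $|k_i|\le K/2$ for all $i$. So $K\le\sqrt{K/2}\,\sum\sqrt{|k_i|}$, which gives \eqref{sqrt}. As $|k|\le K$, it follows that
\[
(1+|k|)^p\,w(k)\le(1+K)^p\,e^{-(\sqrt2-1)\sqrt K}\ \prod_iw(k_i)\le C_p\prod_iw(k_i).
\]
Multiply by $|\mathfrak m|\prod|f^i_{k_i}|$ and sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{para}]
(a) Let $k_0,k_1,k_2$ be the frequencies of $a,\tilde a,f$. The expression $T_aT_{\tilde a}f-T_{a\tilde a}f$ has the form above, with
\[
\mathfrak m=\mathbf 1_{|k_1|\le|k_2|}\,\mathbf 1_{|k_0|\le|k_1+k_2|}-\mathbf 1_{|k_0+k_1|\le|k_2|}.
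\]
By the triangle inequality, both terms equal $1$ if $k_2$ dominates, and both equal $0$ if $k_0$ or $k_1$ dominates. So Lemma \ref{multi} applies.

(b) Expand $F=\sum_\ell F_\ell(\theta)z^\ell$ over multi-indices $\ell$. The Fourier coefficients of $F_\ell$ are at most $\rho^{-|\ell|}e^{-(t+\rho)|k|}\sup|F|$, by Cauchy's inequalities. Hence
\[
\norm{F_\ell}_p\le C_p'\,\rho^{-|\ell|}\sup|F|\qquad\text{for every }p .
\]
Since $\A_p$ is a Banach algebra, the first claim follows.

For the second, write a monomial $F_\ell z^\ell$ as $f^0f^1\cdots f^q$, where $q=|\ell|$, $f^0=F_\ell$, and $f^1,\dots,f^q$ are components of $z$. The difference
\[
f^0\cdots f^q-\sum_{i=0}^qT_{\prod_{j\ne i}f^j}\,f^i
\]
has the form considered in Lemma \ref{multi}, with
\[
\mathfrak m=1-\#\{i:|k-k_i|\le|k_i|\},\qquad|\mathfrak m|\le q+1 .
\]
If $k_i$ dominates, the triangle inequality shows that $i$ is counted and no other index is, so $\mathfrak m=0$.

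The terms $i\ge1$ of the sum add up to $T_{\partial_z(F_\ell z^\ell)}z$. By \eqref{rules}, the term $i=0$ has norm at most $2^p\norm z_0^q\norm{F_\ell}_p$ in $\A_p$. Altogether,
\[
\bigl\|F_\ell z^\ell-T_{\partial_z(F_\ell z^\ell)}z\bigr\|_p\le C_p''\,(|\ell|+1)\,\bigl(\norm z_0/\rho\bigr)^{|\ell|}\sup|F| .
\]
These are continuous polynomials in $(F,z)$. Their sum over $\ell$ converges in $\A_p$, locally uniformly for $\norm z_0<\rho$, and so it is holomorphic. It equals $F(\cdot,z)-T_{\partial_zF(\cdot,z)}z$, because the series of $F(\cdot,z)$ and $\partial_zF(\cdot,z)$ converge in $\A_0$.
\end{proof}

\end{document}
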